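# A Serre-type bound on quadrics: the minimum distance of C_d(Q) for every degree d < q

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Q be a non-singular quadratic form in N+1 variables over F_q, and let 𝒬 ⊂ PG(N,q) be its set of points. A *form on* 𝒬 is a homogeneous element F of R = F_q[X_0,…,X_N]/(Q). Its *weight* wt F is the number of points of 𝒬 at which it does not vanish. Evaluating the forms of degree d gives the functional code C_d(𝒬). Finding its minimum distance amounts to finding the largest number of points on a degree d hypersurface section of 𝒬.

**Known results.** Put π_m = 1+q+…+q^m.

- Edoukou, Hallez, Rodier and Storme [1] treated d = 2, after work of Leep–Schueller [2] and Edoukou [3]. Their main theorem [1, Theorem 2.1] assumes N ≥ 6 or 𝒬 = Q⁻(5,q). It says that if another quadric meets 𝒬 in more than

  q^{N−2}+3q^{N−3}+3q^{N−4}+2q^{N−5}+…+2q+1  (1)

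  points, then the pencil they span contains a pair of hyperplanes.
- Bartoli and Storme [4] treated small degrees d ≥ 3, for q > 9 and N ≥ 6. I quote this scope from their abstract and use nothing from that paper.
- Couvreur and Duursma [5] settled the case of quadric surfaces.

I know of no previous result giving the minimum distance throughout the range d < q for any N ≥ 4.

**New results.** Write **t = q+1−d** and l = ⌊N/2⌋, and define

$$
\delta_d=tq^{N-2}-q^{l-1}\cdot\begin{cases}t&\mathcal Q\text{ hyperbolic},\\ \min(t,d)&\mathcal Q\text{ parabolic},\\ 2q-t&\mathcal Q\text{ elliptic}.\end{cases}
$$

**Theorem A.** *Let N ≥ 6 or 𝒬 = Q⁻(5,q), and let 2 ≤ d < q. Every nonzero form of degree d has weight at least δ_d, and δ_d is the minimum distance of C_d(𝒬). The forms of weight δ_d are exactly the products of the equations of d distinct hyperplanes of a pencil satisfying the following condition.*

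- *Hyperbolic case: the pencil has exactly two tangent hyperplanes, and both are used.*
- *Elliptic case: the pencil has exactly two tangent hyperplanes, and neither is used.*
- *Parabolic case: the axis of the pencil cuts a non-singular quadric on 𝒬, and either all d used hyperplanes are hyperbolic (d ≤ t) or all t unused ones are elliptic (t ≤ d).*

This is the analogue for quadrics of Serre's theorem on hypersurfaces in projective space [6]. It holds in every characteristic and for all the quadrics covered by [1, Theorem 2.1]. For the two remaining quadrics with N ≥ 4 we prove the following.

**Theorem B.**

(a) *On Q(4,q), let 1 ≤ d ≤ q. The least weight of a nonzero form of degree d is δ_d if d ≤ q/2+1. Otherwise it lies between δ_d−(q−1) and δ_d.*

(b) *On Q⁺(5,q), let 3 ≤ d < q. Every nonzero form of degree d has weight at least tq(q²−d+1). If q is a square and d = √q+1, this bound is attained and is smaller than δ_d. So Theorem A is false for Q⁺(5,q).*

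We also lower the threshold (1) for all N ≥ 6 and all q.

**Proposition C.** *For N ≥ 6, the quantity (1) can be replaced by π_{N−2}+q^{N−3}+q^m+q^{m−1}, where m = ⌈N/2⌉.*

The exact minimum distance for d ≥ q, and in the other cases of Theorem B, is not determined here.

**Method.** A count over the lines of 𝒬 shows that a form of small weight, unless it is a product of linear forms, has a zero that lies on none of its hyperplane components but on many lines of zeros. A count over a pencil of hyperplanes then excludes such a zero. Counting over pencils is a familiar idea, used for instance in [6, 7]. Standard facts on quadrics are taken from [8].

## 2. Tools

All points and subspaces are F_q-rational. Outside §4, "line" and "plane" mean a line or plane contained in 𝒬, unless stated otherwise. A line or plane is *null* for F if F vanishes on it. Degrees never exceed q, so vanishing at all its points is the same as vanishing identically. A *nonzero* of F is a point of 𝒬 where F does not vanish. We write u⁺ = max(u,0).

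For N ≥ 4, hyperplane sections have rank at least 3, so nonzero linear forms are prime in R. For p ∈ 𝒬, let p^⊥ be the tangent hyperplane, and let wt_p F count the nonzeros of F among the q^{N−1} points of 𝒬∖p^⊥.

### Expansion at a point

Let N ≥ 4 and y ∈ 𝒬. Choose coordinates with y = (1:0:…:0) and Q = X_0X_1+Q′(X_2,…,X_N). The lines through y are the points of the non-singular quadric 𝒬_y ⊂ PG(N−2,q) defined by Q′. Put **K = |𝒬_y|**. For F of degree d, write

$$F|_{X_1=0}=\sum_k X_0^{d-k}F_k,$$

where F_k is a form of degree k on 𝒬_y.

The *order* μ_y of F at y is the least k with F_k ≠ 0, and this F_k is the *initial form* in_y F. The order is ∞ exactly when the equation of y^⊥ divides F. Under products, orders add and initial forms multiply.

On a non-null line ℓ through y, the multiplicity m_y(ℓ) of F at y is the least k with F_k(ℓ) ≠ 0. Such a line has at least q−d+m_y(ℓ) nonzeros other than y.

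Now fix a line ℓ. The sets (𝒬∩y^⊥)∖ℓ^⊥, for y ∈ ℓ, partition 𝒬∖ℓ^⊥. Let c_y be the number of nonzeros in the set indexed by y. Regarding ℓ as a point of 𝒬_y, we get, for finite μ_y and for p ∈ ℓ,

$$c_y\ge(q-d+\mu_y)\,\mathrm{wt}_\ell(\mathrm{in}_yF),\qquad \mathrm{wt}_pF=\sum_{y\in\ell\setminus\{p\}}c_y.\tag{2}$$

We will often use the identity

$$(t+\mu-1)(q+1-\mu)=tq+(\mu-1)(d-\mu).\tag{3}$$

A nonzero form of degree j on a conic is a binary form of degree 2j. For surfaces we use the following argument from [5].

**Lemma 1.** *Let N = 3 and let F ≠ 0 have degree j < q. Then wt F ≥ (q+1−j)² in the hyperbolic case, and wt F ≥ q²+1−j(q+1) in the elliptic case. In both cases wt_p F ≥ (q−j)².*

*Proof.* In the hyperbolic case F has bidegree (j,j) on P¹×P¹, and 𝒬∖p^⊥ is A¹×A¹. Count one variable at a time.

In the elliptic case F has bidegree (j,j) over F_{q²}, and the points of 𝒬 are the pairs (ζ,ζ^q) with ζ ∈ P¹(F_{q²}). Substitution gives a binary form of degree j(q+1), which is nonzero because j < q. Finally, 𝒬∩p^⊥ = {p} and q²−j(q+1) ≥ (q−j)². ∎

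### Regular lines

Let ℓ be a null line. Choose coordinates with Q = X_0X_1+X_2X_3+Q″(W) and ℓ = {X_1 = X_3 = 0, W = 0}. On ℓ^⊥ we have

F(X_0,0,X_2,0,W) = Σ_i φ_i(X_0,X_2)W_i + (terms of degree at least 2 in W).

Call ℓ *regular* if some φ_i is nonzero.

**Lemma 2.** *If ℓ is regular, then Σ_{y∈ℓ}(μ_y−1) ≤ d−1. If ℓ is not regular, then for each y ∈ ℓ every F_k vanishes to order at least 2 at the point ℓ of 𝒬_y.*

*Proof.* A linear change of (X_0,X_2), with the dual change of (X_1,X_3), moves any y ∈ ℓ to (1:0:…:0). Near ℓ, the quadric 𝒬_y is parametrised by (X_2,X_3,W) = (1,−Q″(W),W). Modulo terms of degree at least 2 in W,

Σ_k X_0^{d−k}F_k(1,−Q″(W),W) ≡ Σ_i φ_i(X_0,1)W_i.

This proves the second assertion. It also shows that μ_y−1 is at most the multiplicity of y as a root of any nonzero φ_i. Since φ_i has degree d−1, the first assertion follows. ∎

### The line count

Let F = L_1⋯L_s G, where the L_i are linear, s ≥ 0, and g = deg G. Let Y be the set of points of 𝒬 where no L_i vanishes, and let Z be the set of zeros of F in Y. Put

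τ = q+1−s = t+g,  θ = t/τ = 1−g/τ.

The *deficit* of a point x ∈ Z is

$$\Delta(x)=\theta\cdot\#\{\text{null lines through }x\}-\sum_{\ell\ni x,\ \ell\text{ non-null}}(m_x(\ell)-1).$$

At such a point, F and G have the same null lines and the same multiplicities.

**Lemma 3.** wt F ≥ θ|Y| − K⁻¹ Σ_{x∈Z} Δ(x).

*Proof.* A non-null line ℓ has |ℓ∩Y| ≥ τ and Σ_{x∈ℓ∩Z} m_x(ℓ) ≤ g ≤ (1−θ)|ℓ∩Y|. So it has at least θ|ℓ∩Y| + Σ_{x∈ℓ∩Z}(m_x(ℓ)−1) nonzeros. A null line has 0 = θ|ℓ∩Y| − θ|ℓ∩Z| nonzeros. Sum over all lines, noting that each point lies on K of them. ∎

Since |Z| = |Y|−wt F, we obtain the following consequence. If wt F ≤ B and all deficits are at most Δ* < K, then

$$\theta|Y|-B\le\Delta^*(|Y|-B)/K.\tag{4}$$

The inequality is strict if some deficit is less than Δ*.

**Lemma 4.** *For positive integers n, r and u ≥ 0, put λ(u) = rn−(r+u)(n−2u)⁺. Then λ(u) ≤ rn and λ(u) ≤ u(2u+2r−n). If 2r ≤ n and Σu_i ≤ U, then Σλ(u_i) ≤ n·max(r, U+2r−n).*

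*Proof.* The first two bounds are immediate. Using the second for u ≤ n/2 and the first for u ≥ n/2 gives λ(u) ≤ n(u+r−n/2)⁺. If at most one λ(u_i) is positive, the sum is at most rn. If k ≥ 2 of them are positive, it is at most n(U+k(r−n/2)) ≤ n(U+2r−n). ∎

## 3. The quadric Q(4,q) and an affine bound

**Proof of Theorem B(a).** Pencils attaining δ_d are given in §4. For the lower bound, let F ≠ 0.

*Suppose there is a regular null line ℓ.* Put u_y = μ_y−1 for y ∈ ℓ. By Lemma 2, Σu_y ≤ q−t. The form in_y F has at most 2μ_y zeros on the conic 𝒬_y, and ℓ is one of them. So (2) gives

$$c_y\ge(t+u_y)(q-1-2u_y)^+.\tag{5}$$

Thus wt F ≥ t(q²−1)−Σλ(u_y), with n = q−1 and r = t in Lemma 4. There are three cases.

- If 2t ≥ q+1, then λ(u_y) ≤ (q+1)u_y. Hence wt F ≥ tq²−dq = δ_d.
- If 2t = q, then either one u_y equals t and the others vanish, or all u_y ≤ t−1 and λ(u_y) ≤ (q−1)u_y. Either way Σλ(u_y) ≤ t(q−1), so wt F ≥ tq(q−1) = δ_d.
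- If 2t ≤ q−1, then Σλ(u_y) ≤ (q−1)(t+1). Hence wt F ≥ δ_d−(q−1).

*Suppose no null line is regular.* Apply Lemma 3 with s = 0. At a zero x of finite order μ, each null line is a multiple zero of in_x F, so there are at most μ null lines. Hence Δ(x) ≤ θμ−(μ−1)(q+1−μ) ≤ θ. At most d points have infinite order, and each has deficit θ(q+1). So ΣΔ(x) ≤ θ(|Z|+dq), and Lemma 3 rearranges to

$$\mathrm{wt}\,F\ge\frac{tq(|\mathcal Q|-d)}{q^2+q+d}>\frac{tq^3(q+1)}{q(q+1)+d}\ge tq^2-\frac{tdq}{q+1}\ge\delta_d.\qquad∎$$

**Lemma 5.** *Let N ≥ 4, let p ∈ 𝒬, and let F ≠ 0 have degree e < q. Put r = q−e. Then wt_p F ≥ r(q−1)q^{N−3}. If N ≥ 5, then even wt_p F ≥ r(q²−e)q^{N−4}.*

*Proof.* We use induction on N. Both bounds decrease with e, so we may assume that the equation of p^⊥ does not divide F. If ℓ is a non-null line through p, then Σ_{y∈ℓ} μ_y ≤ Σ_{y∈ℓ} m_y(ℓ) ≤ e.

Let N = 4. If such an ℓ exists, (2) gives wt_p F ≥ rq²−Σλ(μ_y), with n = q in Lemma 4. For 2r ≤ q, that lemma gives Σλ(μ_y) ≤ rq. For 2r > q we have λ(μ_y) ≤ qμ_y, so Σλ(μ_y) ≤ qe < rq. If no such ℓ exists, then by Theorem B(a),

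wt_p F = wt F ≥ (q−1)((r+1)q−1) ≥ rq(q−1).

Let N ≥ 5. By Lemma 1 or induction, in_p F has a nonzero, so ℓ exists. In the same way wt_ℓ(in_y F) ≥ (q−μ_y)²q^{N−5}, the case μ_y = 0 being trivial. Since (r+μ)(q−μ) ≥ rq for 0 ≤ μ ≤ e, (2) gives

wt_p F ≥ rq^{N−4} Σ_{y≠p}(q−μ_y) ≥ r(q²−e)q^{N−4}. ∎

For a non-singular quadric Σ of dimension at least 2 and for 0 ≤ j < q, define w_j(Σ) as follows. If Σ is a surface, it is the bound on wt F in Lemma 1. Otherwise

w_j(Σ) = |Σ|(q−j)(q−1)/q².

**Corollary 6.** *A nonzero form of degree j < q on Σ has at least w_j(Σ) > 0 nonzeros. On a cone over Σ with a point as vertex, a nonzero form of degree j has at least q·w_j(Σ) nonzeros.*

*Proof.* The first claim is Lemma 1, or Lemma 5 averaged over p.

On the cone, write the form as Σ_k z^{j−k}f_k with f_k a form on the base, and take the least k with f_k ≠ 0. There are at least (q−j+k)w_k nonzeros. In each case w_k/(q−k) is non-increasing in k, and (q−j+k)(q−k) ≥ q(q−j). Hence (q−j+k)w_k ≥ q·w_j. ∎

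## 4. Unions of hyperplanes

For a subspace Π, put ε(Π) = |𝒬∩Π|−π_{dim Π−1}. If Q|_Π has rank ρ, then ε(Π) = 0 for odd ρ. For even ρ it is ±q^{dim Π−ρ/2}, according as the type is hyperbolic or elliptic.

Passing to a hyperplane lowers the rank by at most 2, and preserves the type if both ranks are even. So, with E = q^{⌊(N−1)/2⌋},

$$|\varepsilon(\Pi)|\le E,\qquad|\varepsilon(\Pi)-\varepsilon(\Pi')|\le E\quad\text{for a hyperplane }\Pi'\text{ of }\Pi.\tag{6}$$

**Proposition 7.** *Let 𝒬 be as in Theorem A and let 1 ≤ d < q. A product of the equations of d distinct hyperplanes has weight at least δ_d. For d ≥ 2, equality holds exactly for the configurations in Theorem A, and these exist.*

*Proof.* **Pencils.** This part holds for all N ≥ 4 and d ≤ q. A pencil with axis Π divides 𝒬∖Π into q+1 pieces. The piece in the hyperplane H has size

q^{N−2}+ε(H)−ε(Π) = q^{N−2}+κ_H q^{l−1},

which defines κ_H. The weight is the total size of the t unused pieces. The possible pencils are standard and are listed in [1, §4].

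For odd N, put σ = 1 in the hyperbolic case and σ = −1 in the elliptic case. The values κ_H are:

| Tangent hyperplanes in the pencil | Values of κ_H |
|---|---|
| 2 | σ(q−1) for the two tangents, −σ for the others |
| 0 | all σ |
| 1 | σq for the tangent, 0 for the others |
| q+1 | all 0 |

A sum of t of these values is at least −t if σ = 1, and at least t−2q if σ = −1. For 2 ≤ t ≤ q−1, equality holds exactly as stated in Theorem A.

For even N we have |κ_H| ≤ 1. If the section by the axis is singular, at most one κ_H is nonzero. Otherwise κ_H is 1, 0 or −1 according as H is hyperbolic, tangent or elliptic. The two signs then occur equally often, and some pencil has ⌊(q+1)/2⌋ of each. The least sum is therefore −min(t,d), with the stated equality cases when t, d ≥ 2.

**Other arrangements.** Here d ≥ 3, so q ≥ 4. Order the hyperplanes so that H_1, H_2, H_3 are independent, and write ε_{12} = ε(H_1∩H_2), and so on. By inclusion–exclusion, the number of points of 𝒬 outside these three hyperplanes is

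A = (q−2)q^{N−2}+q^{N−3}+ε(P^N)+(ε_{12}−ε_1)+(ε_{23}−ε_2)+(ε_{13}−ε_3)−ε_{123}.

On any further hyperplane H, the first three cut out at least two distinct hyperplanes Π and Π′. So H removes at most

M = q^{N−2}−q^{N−3}+(ε(H)−ε(Π))+(ε(Π∩Π′)−ε(Π′))

more points. It suffices to show that A > δ_3 and that M ≤ δ_{k−1}−δ_k for all k.

If N ≥ 6, then q^{N−3} ≥ 4E. By (6),

A ≥ (q−2)q^{N−2}+ε(P^N) > δ_3 and M ≤ q^{N−2}−2E ≤ δ_{k−1}−δ_k.

On Q⁻(5,q), a hyperplane H either is tangent, with ε(H) = −q², or cuts out a Q(4,q). In both cases ε(H)−ε(Π) ≤ q. Also |ε_{123}| ≤ q. Hence A ≥ (q−2)q³−4q > δ_3, and M ≤ q³+q = δ_{k−1}−δ_k. ∎

## 5. Proof of Theorem A

For d = 2, a form of weight at most δ_2 has at least 2q^{N−2}+π_{N−3} zeros. This exceeds (1) for q ≥ 3. So [1, Theorem 2.1] and Proposition 7 give the result.

From now on 3 ≤ d < q, so q ≥ 4 and t ≥ 2. Let F ≠ 0 satisfy wt F ≤ δ, where δ = δ_d. Note that δ < tq^{N−2}.

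Write F = L_1⋯L_s G, where the L_i are all the distinct linear factors of F, each taken once. We use the notation of Lemma 3. By Proposition 7 it suffices to prove g = 0. **Suppose that g ≥ 1.**

The ratio δ_k/(q+1−k) is non-increasing in k. Moreover |Y| ≥ δ_s if s ≥ 1, and |Y| > (q+1)q^{N−2} if s = 0. Hence

$$\theta|Y|\ge\delta.\tag{7}$$

In particular Z is non-empty. This forces g ≥ 2, since a linear G would be proportional to some L_i.

Fix x ∈ Z. By the definition of Y, **no hyperplane through x has an equation dividing F.**

Expand G at x. Let Σ ⊂ 𝒬_x and T ⊂ x^⊥ be defined by G_1 = 0, or equivalently by F_1 = 0. Thus 𝒬∩T is the union of the lines in Σ. Every other line through x has multiplicity 1 at x and carries at least t nonzeros. There are three cases.

- **(I)** G_1 = 0 and Σ = 𝒬_x.
- **(II)** Σ is a non-singular hyperplane section of 𝒬_x.
- **(III)** Σ is the tangent section at a point ℓ of 𝒬_x. Then T = ℓ^⊥, and Σ is a cone over a non-singular quadric of dimension N−5.

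### 5.1 Not too many lines through x are null

**Lemma 8.**

(a) *In cases I and II, and in case III with N ≥ 7, Σ contains a non-null line.*

(b) *In case III with N = 6, let a of the q+1 planes through ℓ be null. Then a ≤ q−2 or a = g = q−1.*

*Proof of (a).* Suppose that all lines in Σ are null.

*Case I.* By Corollary 6, all F_k are zero. So the equation of x^⊥ divides F, which is impossible.

*Case II.* Let H be one of the q hyperplanes through T other than x^⊥. Then Q|_H is the orthogonal sum of a hyperbolic plane and the form defining Σ. So 𝒬∩H is non-singular, with tangent hyperplane T at x. Also F|_H is a nonzero form on it.

Let N ≥ 6. By Corollary 6, each F_k restricts to the zero form on Σ. So F|_H is divisible by the equation of T, and by Lemma 5 it has at least t(q²−d+1)q^{N−5} nonzeros. Lemma 5 also gives wt G_1 ≥ (q−1)²q^{N−5} ≥ (d−1)q^{N−4}. Summing over the pencil through T,

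wt F ≥ t(q²−d+1)q^{N−4}+t·wt G_1 ≥ tq^{N−2} > δ.

Let N = 5. By Theorem B(a), wt(F|_H) ≥ tq(q−1) if 2t ≥ q, and wt(F|_H) ≥ tq(q−1)−(q−1) otherwise. In both cases wt(F|_H) > tq(q−1)−2(q−t). Since wt G_1 = q²−q,

wt F > tq²(q−1)−2q(q−t)+t(q²−q) = δ.

*Case III, N ≥ 7.* Apply (2) along ℓ. We have c_x ≥ tq^{N−3}. For y ∈ ℓ∖{x}, the order μ = μ_y is finite because x ∈ y^⊥, so 1 ≤ μ ≤ d.

The form in_y F vanishes at all points of the tangent section of 𝒬_y at ℓ. Expanding it at ℓ and using Corollary 6, we see that it is divisible by the equation of that section. Lemma 5 and (3) now give

c_y ≥ (t+μ−1)(q+1−μ)(q−1)q^{N−5} ≥ t(q−1)q^{N−4}.

Hence wt F ≥ tq^{N−2} > δ, again a contradiction.

*Proof of (b).* If the claim fails, then a ≥ q−1 and a > g. Apply (2) along ℓ. As before, c_x ≥ tq³.

Fix y ∈ ℓ∖{x}. Put f = in_y F, μ = μ_y and t′ = q+1−μ, so that 1 ≤ μ ≤ d. Let p denote ℓ regarded as a point of 𝒬_y ≅ Q(4,q), and let ν be the order of f at p.

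If ν = ∞, Lemma 5 gives wt_p f ≥ t′q(q−1). Then c_y ≥ tq²(q−1) by (3).

Suppose ν is finite. Since L_i(x) ≠ 0, no in_y L_i vanishes at p. So ν is also the order of in_y G at p, and ν ≤ g < a. The null planes give a null lines of f through p. These are zeros of in_p f, a binary form of degree 2ν. Hence 2ν ≥ a ≥ q−1, and they cannot all be multiple zeros.

By Lemma 2, one of these lines is regular for f. Let 1+u_z be the orders of f at its q points z ≠ p. Then Σu_z ≤ μ−ν. Apply (5) to f, and Lemma 4 with n = q−1 and r = t′. Since λ(u_z) ≤ u_z(q+3−2ν) ≤ 4u_z, we obtain

wt_p f ≥ t′q(q−1)−4(μ−ν).

By (2) and (3),

c_y ≥ tq²(q−1)+(μ−1)(d−μ)q(q−1)−4(t+μ−1)(μ−ν).

If μ < d, then t+μ−1 ≤ q−1 and 4(μ−ν) ≤ q(μ−1). So again c_y ≥ tq²(q−1). If μ = d, then c_y falls short of tq²(q−1) by at most 4q(d−ν) ≤ 2q(q−1).

Such a shortfall occurs for at most one y. Indeed, suppose that two points of ℓ have order d, and take them as the coordinate points of ℓ. Then F restricted to ℓ^⊥ is, modulo Q″, independent of X_0 and X_2. So ν is d or ∞ at every point of order d, and there is no shortfall.

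Consequently wt F ≥ tq⁴−2q(q−1) > tq⁴−2q² ≥ δ, a contradiction. ∎

### 5.2 The deficits are small

**Lemma 9.** *For every x ∈ Z, the deficit Δ(x) satisfies:*

| | N ≥ 8 | N = 7 | N = 6 | N = 5 |
|---|---|---|---|---|
| s ≥ 1 | < 0 | < 0 | < 0 | ≤ 1 |
| s = 0 | < 0 | < 2q+1 | ≤ 2 | ≤ 2 |

*If N = 5 and Δ(x) = 2, then every non-null line through x has multiplicity q−1 at x.*

*Proof.* Only the lines in Σ contribute to Δ(x). Recall that θ = 1−g/τ, that g ≥ 2, and that g = d ≥ 3 when s = 0. So for every j ≤ g,

$$\theta\le\frac{q-2}{q},\qquad\theta\le\frac{q+1-j}{q+1},\qquad\theta\le\frac{q-j}{q}\ \text{ if }s\ge1.\tag{8}$$

Whenever Lemma 8(a) applies, let j be the least multiplicity at x of a non-null line in Σ. Then 2 ≤ j ≤ g, the form G_j is nonzero on Σ, and its nonzeros in Σ are lines of multiplicity j.

Suppose first that Σ is a non-singular quadric Σ_0 of dimension at least 2, or a cone over such a Σ_0. Put w = w_j(Σ_0) and

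D = θ(|Σ_0|−w)−(j−1)w.

By Corollary 6, **Δ(x) ≤ D if Σ = Σ_0, and Δ(x) ≤ qD+θ for the cone.**

*1. Σ_0 has dimension at least 3.* Put η = w/|Σ_0| = (q−j)(q−1)/q².

- If j = 2, then η ≥ θ(1−q⁻¹) and η ≥ q⁻¹+q⁻².
- If j ≥ 3, then θ ≤ 2(q−j)/(q+1), so (j−1)η ≥ θ(1−q⁻²). Also η ≥ 2q⁻².

In both cases (j−1)η ≥ θ(1−η+q⁻²). Thus D ≤ −θ|Σ_0|/q² < −θ, and Δ(x) < 0. This covers all N ≥ 8.

In the next two cases put i = q+1−j. Then i, j ≥ 2 and i+j ≥ 5. If s ≥ 1, then g ≤ q−2, so i ≥ 3.

*2. Σ_0 is a hyperbolic surface.* Here w = i² and |Σ_0|−w = j(q+1+i). By (8),

$$D\le i\Big(1+\frac{ij}{i+j}-(i-1)(j-1)\Big)<1.\tag{9}$$

Indeed, the bracket is 1/5 when {i,j} = {2,3}. Otherwise it is negative, because (i−1)(j−1) ≥ min(i,j)+1.

If s ≥ 1, then θ ≤ (i−1)/q and q+1+i ≤ 2q. These give D ≤ 2j(i−1)−(j−1)i² ≤ −(i−2)² ≤ −1.

*3. Σ_0 is an elliptic surface.* Here w = i+q(i−2) and |Σ_0|−w = j(q+1). So D ≤ i−(j−1)q(i−2). This is at most −1 if i ≥ 3. It equals 2 if i = 2, which means j = q−1 and s = 0.

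Two configurations remain.

*4. Case III with N = 6.* Let a be as in Lemma 8(b), and put b = q+1−a and h = ⌈a/2⌉. Expand G on ℓ^⊥ by degree in W. The coefficients of the part of degree k are forms of degree k on the conic Q″ = 0 that vanish at a points. So this part is zero if 2k < a. Hence on each of the b non-null planes, G is divisible by the h-th power of the equation of ℓ.

In such a plane, let j now be the multiplicity at x of the curve G = 0, so that max(2,h) ≤ j ≤ g. At most j−h of the q lines through x other than ℓ belong to its tangent cone. So these q lines contribute to Δ(x) at most

θ(j−h)−(j−1)(q−j+h) = −q(h−1)−(j−h)(q+1−j−θ).

By (8), q+1−j−θ ≥ (q+1−j)q/(q+1). The null planes and ℓ together contribute at most θ(aq+1).

- If h = 0, each plane contributes at most −q(q−3)/(q+1). So Δ(x) ≤ θ−q(q−3) < 0.
- If h = 1, each non-null plane contributes at most −q(q−1)/(q+1) < −2. So Δ(x) < θ(2q+1)−2(q−1) < 0, by (8).
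- If h ≥ 2 and b ≥ 3, then a ≤ b(h−1). The only numerical exception is (a,b) = (4,3), which would require q = 6. Since θ(aq+1) < aq, we get Δ(x) < 0.
- If b ≤ 2, then a = g = q−1 by Lemma 8(b). So b = 2, h ≥ 2 and θ = 2/(q+1). Hence Δ(x) ≤ θ(q²−q+1)−2q < 0.

*5. Cases II and III with N = 5.* In case III, Σ is a single point, so Δ(x) ≤ θ < 1.

In case II, Σ is a conic consisting of a ≤ 2j null lines and b = q+1−a ≥ 1 non-null lines. We have

θa ≤ 2j(1−j/τ) ≤ τ/2 and b(j−1) ≥ b+j−2 ≥ (q−2)/2.

So Δ(x) ≤ (3−s)/2. ∎

### 5.3 Conclusion

**N ≥ 8, or N ∈ {6,7} with s ≥ 1.** All deficits are negative. Lemma 3 and (7) give wt F > δ, a contradiction.

**N ∈ {6,7} with s = 0.** Here |𝒬|/K < q²+1, and t ≥ 2 gives the following values.

| 𝒬 | Number of points | θ·(number of points) − δ |
|---|---|---|
| Q(6,q) | (q+1)(q⁴+q²+1) | t(q²+1)+min(t,d)q² > 4q² |
| Q⁺(7,q) | (q+1)(q²+1)(q³+1) | t(q³+2q²+1) ≥ 2q³+4q² |
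| Q⁻(7,q) | (q⁴+1)(q²+q+1) | at least t(q³−q²)+(2q−t)q² ≥ 2q³+4q² |

The last column exceeds 2(q²+1) for N = 6, and it exceeds (2q+1)(q²+1) for N = 7. So Lemmas 3 and 9 again give wt F > δ.

**N = 5.** Here K = q²+1 and δ = tqK−2q². Write |Y| = τqK−2q²+e. Then e ≥ 0 if s ≥ 1, by Proposition 7, and e = K if s = 0. With B = δ, inequality (4) becomes

2q²g/τ+θe ≤ Δ*(gq+e/K).

If s ≥ 1, take Δ* = 1. The inequality then fails, since τ ≤ q and θ > 1/K.

If s = 0, take Δ* = 2. The left side minus the right side is (t−2)(q+1). So t = 2, and every deficit equals 2. By Lemma 9, every zero on a non-null line then has multiplicity q−1 = d. Thus every non-null line has at least q nonzeros.

Take a nonzero P, which exists by Corollary 6. It is collinear with at least (q−1)K other nonzeros. Each of these is collinear with at least (q−1)q² nonzeros outside P^⊥. Each point outside P^⊥ is collinear with exactly K points of P^⊥. Therefore wt F ≥ (q−1)²q² > 2q³ > δ, a final contradiction.

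Hence g = 0, and Proposition 7 completes the proof of Theorem A. ∎

## 6. The Klein quadric: proof of Theorem B(b)

Put B = tq(q²−d+1). If the equation of a tangent hyperplane divides F, Lemma 5 gives wt F ≥ B. Assume that this is not the case.

*Suppose there is a regular null line ℓ.* For y ∈ ℓ, identify 𝒬_y with P¹×P¹ so that ℓ = (∞,∞). With μ = μ_y, the form in_y F is a polynomial in two affine coordinates ξ, ζ, of degree at most μ in each. It has no term ξ^μζ^μ, because it vanishes at ℓ.

If ξ^αζ^β is its lexicographically leading monomial, it has at least (q−α)(q−β) ≥ (q+1−μ)(q−μ) affine nonzeros. By (2) and (3), c_y ≥ tq(q−μ_y). Lemma 2 then gives Σc_y ≥ tq(q²−d).

By regularity, one of the two planes through ℓ is non-null. On that plane minus ℓ, F is a nonzero affine polynomial of degree at most d−1, so it has at least tq further nonzeros. Hence wt F ≥ B.

*Suppose no null line is regular.* Use Lemma 3 with s = 0, and let x be a zero.

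- If F_1 ≠ 0 at x, then by Lemma 2 any null line through x is the point of tangency of F_1 = 0 with 𝒬_x. So there is at most one, and Δ(x) ≤ θ < 1.
- If F_1 = 0, some line through x is non-null by Corollary 6, and the calculation (9) gives Δ(x) < 1.

If wt F ≤ B, then (4) yields θ|𝒬|−B ≤ (|𝒬|−B)/(q+1)². Since |𝒬| = (q²+1)(q²+q+1), the left side exceeds tdq and the right side is at most dq. This is impossible.

*Sharpness.* Let q = r², and regard 𝒬 as the set of lines of PG(3,q) in Plücker coordinates. Let ⟨·,·⟩ be the polar form of Q, and put

F(X) = ⟨X,(X_0^r,…,X_5^r)⟩.

This form has degree r+1. It is nonzero exactly at the lines of PG(3,q) that are skew to their conjugates.

Fix ω ∈ F_q∖F_r. For a_i, b_i ∈ F_r⁴, the vectors a_1+ωb_1 and a_2+ωb_2 span such a line exactly when a_1, b_1, a_2, b_2 form a basis. Hence

wt F = |GL_4(r)|/|GL_2(r²)| = r⁴(r−1)(r³−1) = tq(q²−d+1).

This is less than δ_d = tq(q²−1). ∎

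## 7. Proof of Proposition C

We use the pencil count of [1, 2]. Let V be the intersection of the two quadrics. The sizes of the q+1 members of the pencil add up to π_N+q|V|. Therefore

|V| = π_{N−2}+Σ ±q^{N−1−ρ/2},

where the sum runs over the members of even rank ρ, with sign + for hyperbolic type.

The discriminant of the pencil is a nonzero binary form of degree N+1. (When q and N are both even, use the half-discriminant.) It vanishes to order at least N+1−ρ at a member of rank ρ. So the coranks add up to at most N+1.

Suppose that no member is a pair of hyperplanes. Then each positive term has ρ = 2(m−k) with 0 ≤ k ≤ m−2, and equals q^{l−1}q^k. Convexity bounds Σq^k as follows.

- If N is odd, the corank is 2k. So Σk ≤ m and Σq^k ≤ q^{m−2}+q²+q−1.
- If N is even, the corank is 2k+1. With at most three positive terms we have Σk ≤ m−1, and with more we have Σk ≤ m−2. In both cases Σq^k ≤ q^{m−2}+q+1.

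In all cases |V| ≤ π_{N−2}+q^{N−3}+q^m+q^{m−1}. ∎
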